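\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\title[Vector bundles on infinite symmetric products]
{A Barth--Van de Ven--Tyurin--Sato theorem for infinite symmetric products}
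\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The infinite symmetric product $S(X)$ of a smooth complex projective variety $X$ with base point $x_0$ is the direct limit of the embeddings
$$
S^nX\to S^{n+1}X,\qquad z\mapsto z+x_0 .
$$
For $X=\PP^1$ it is the infinite projective space, on which every vector bundle of finite rank is known to be a direct sum of line bundles. We extend this result to arbitrary $X$. Every vector bundle of finite rank on $S(X)$ has a filtration whose quotients are tensor products of a line bundle induced from $X$ and a vector bundle pulled back from the Albanese variety. All vector bundles on $S(X)$ are direct sums of line bundles precisely when $H^1(X,L)=0$ for every line bundle $L$ having a section which does not vanish at $x_0$. The main obstacle is that the varieties $S^nX$ need not be covered by rational curves. We also prove that every vector bundle of finite rank on a stable Chow variety of projective space is an iterated extension of line bundles.
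\end{abstract}

\maketitle

\section*{Introduction}

The Barth--Van de Ven--Tyurin--Sato theorem states that a vector bundle of finite rank on $\PP^\infty=\varinjlim\PP^n$ is a direct sum of line bundles. It was proved in rank two in \cite{BV} and in general in \cite{T} and \cite{S}; a short proof is given in \cite{CT}. The theorem raises the problem of describing the vector bundles of finite rank on other ind--varieties, and of deciding when they all split. Tyurin and Sato treated certain subvarieties of $\PP^\infty$ and infinite Grassmannians. Donin and Penkov \cite{DP} studied general direct limits of Grassmannians. Penkov and Tikhomirov treated twisted ind--Grassmannians \cite{PT1} and found sufficient conditions for the theorem to hold on a linear ind--variety \cite{PT2}. These results concern ind--varieties exhausted by varieties which are covered by lines.

There is a second natural way to generalize $\PP^\infty$, namely to regard $\PP^n$ as the $n$th symmetric power of $\PP^1$. For any smooth projective variety $X$ and any point $x_0\in X$, addition of $x_0$ gives a chain of closed embeddings
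$$
X\to S^2X\to S^3X\to\ldots\quad,
$$
whose direct limit $S(X)$ is the infinite symmetric product of Dold and Thom \cite{DT}. It carries two evident kinds of vector bundles. A line bundle $L$ on $X$ induces a line bundle $L^{(\infty)}$ on $S(X)$, and a vector bundle $F$ on the Albanese variety $A$ of $X$ can be pulled back by the sum map $a:S(X)\to A$. If $X$ is a curve, then $a$ is a fibration with fibre $\PP^\infty$, and the classical theorem shows that all vector bundles are built from these two kinds.

To our knowledge the problem has been open for $\dim X>1$. Here the geometry is quite different. If $X$ is a K3 surface, for instance, then $A$ is a point, and yet no rational curve passes through a very general point of $S^nX$. For any surface with a nonzero holomorphic two--form, Mumford \cite{M1} showed that rational equivalence of zero--cycles is far finer than the equivalence defined by $a$.

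The main result of this paper, Theorem \ref{thMain}, is that vector bundles of finite rank do not detect this difference. For every $X$, each such bundle on $S(X)$ is an iterated extension of bundles $L^{(\infty)}\otimes a^*F$. Corollary \ref{corSplit} then gives a necessary and sufficient condition on $(X,x_0)$ for all vector bundles on $S(X)$ to split. The condition holds for flag varieties, for complete intersections of dimension at least three, and for K3 surfaces of Picard number one.

The proof replaces families of lines by the addition maps
$$
S(X)\times S(C_1)\times\ldots\times S(C_k)\to S(X),
$$
where $C_1,\ldots,C_k$ are curves through $x_0$. These maps produce the filtration, and they show that the translates of each of its quotients are parametrized by Jacobians. The essential step is to pass from Jacobians to $A$. It rests on the fact that, to first order at the origin of $S(X)$, rational equivalence and Albanese equivalence do agree. This is enough, because the translations of a Jacobian which preserve a bundle form an algebraic group. In the last section we apply the same method to cycles of arbitrary dimension in projective space.

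Several ingredients have well--known predecessors. The filtration is a relative Harder--Narasimhan filtration, as in the theory of uniform bundles \cite{OSS}. Proposition \ref{propInv} is an analog of the theorem of Matsushima, Morimoto and Miyanishi on homogeneous bundles over abelian varieties, see \cite{Mu}. Tangent spaces to spaces of zero--cycles, and infinitesimal rational equivalence, were studied by Green and Griffiths \cite{GG}; we prove directly the statement that we need.

\section{Ind--monoids: definitions and notation}\label{secDef}

The ground field is $\C$. In this paper an {\it ind--variety} $Y=\varinjlim Y_n$ is given by a chain of closed embeddings of connected reduced projective schemes. A morphism $Y\to Y'$ is a compatible collection of morphisms from each $Y_n$ to some $Y'_k$. A {\it vector bundle} $E$ on $Y$ is a sequence of vector bundles $E_n$ on $Y_n$ with isomorphisms $E_{n+1}|_{Y_n}\cong E_n$. In particular, its rank is always finite. Homomorphisms and subbundles are defined level by level, and a subbundle is required to have locally free quotient. The fibre of $E$ at $y$ is denoted by $E(y)$. We put
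$$
H^i(Y,E):=\varprojlim H^i(Y_n,E_n).
$$
Inverse systems of finite--dimensional spaces satisfy the Mittag--Leffler condition, so a short exact sequence of bundles gives a long exact sequence of cohomology.

We often use Grauert's theorem in the following form \cite[\S 5]{M2}. Consider a flat projective morphism with reduced base, and a vector bundle on its source. If the dimension of the space of sections on a fibre is constant, then the direct image is locally free and commutes with base change.

\begin{lemma}\label{leML}
Let $E$ and $E'$ be vector bundles on $Y$. If $E_n\cong E'_n$ for every $n$, then $E\cong E'$.
\end{lemma}

\begin{proof}
Fix $y\in Y_1$. By the Mittag--Leffler condition, $\Hom(E,E')$ and $\Hom(E_n,E'_n)$ have the same image in $\Hom(E(y),E'(y))$ for large $n$. Hence some $\varphi:E\to E'$ is invertible at $y$. Since $\det E_n\cong\det E'_n$, the determinant of $\varphi_n$ can be viewed as a regular function on $Y_n$. It is constant, so $\varphi$ is an isomorphism.
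\end{proof}

Every class in $H^1(Y,E^*\otimes E')$ is realized by an extension of $E$ by $E'$, constructed level by level. By Lemma \ref{leML}, the class determines the middle term up to isomorphism.

An {\it ind--monoid} is an ind--variety $M$ with a commutative and associative morphism $+:M\times M\to M$ which has a neutral element $0\in M_1$. Translation by $z\in M$ is denoted by $t_z$.

For the rest of the paper $X$ is a smooth connected projective variety of dimension $m\geq1$, and $x_0\in X$. We write $S^nX=X^n/\gS_n$. Addition of cycles makes $S(X)=\varinjlim S^nX$ an ind--monoid, in which $0$ is represented by any of the cycles $nx_0$. The Albanese map of $(X,x_0)$ extends to a homomorphism $a:S(X)\to A$.

For a line bundle $L$ on $X$, the bundle $L^{\boxtimes n}$ descends to a line bundle $L^{(n)}$ on $S^nX$. After a choice of basis in $L(x_0)$, these form a line bundle $L^{(\infty)}$ on $S(X)$. Note that a line bundle on $S^nX$ is determined by its pullback to $X^n$. Indeed, two linearizations of the pullback differ by a character of $\gS_n$, and in a linearization which descends the group acts trivially on the fibre over $(x_0,\ldots,x_0)$. The same holds for products of symmetric powers. It follows that the pullback of $L^{(\infty)}$ under addition is $L^{(\infty)}\boxtimes L^{(\infty)}$. It also follows that $L^{(\infty)}\cong a^*P$ if $L$ is the pullback to $X$ of $P\in\Pic^0A$.

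\begin{example}\label{exCurve}
Let $C$ be a smooth connected projective curve of genus $g$ with base point $c$. We denote the map from $S(C)$ to the Jacobian $J(C)$ by $j$. For $n\geq 2g$, the map $S^nC\to J(C)$ is a projective bundle, and it is linearly embedded in the next one. Thus all fibres of $j$ are isomorphic to $\PP^\infty$. We put
$$
\PP_C:=j^{-1}(0)=\varinjlim|nc|,\qquad \cO(d):=\cO_C(dc)^{(\infty)}.
$$
For any line bundle $L$ on $C$, the degree of $L^{(\infty)}$ on a fibre of $j$ equals $\deg L$.
\hfill$\square$
\end{example}

A {\it pointed curve} in an ind--monoid $M$ is a morphism $(C,c)\to(M,0)$, with $C$ as in Example \ref{exCurve}. It extends to a homomorphism $S(C)\to M$. A morphism $(C,c)\to(X,x_0)$ is called a pointed curve in $X$; it is also a pointed curve in $S(X)$.

We fix a smooth curve $C_0\subset X$ through $x_0$ which is a complete intersection of very ample divisors. If $m=1$, we take $C_0=X$. By the Lefschetz theorem, $H_1(C_0,\Z)\to H_1(X,\Z)$ is onto. Therefore the homomorphism
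$$
\pi:J(C_0)\to A
$$
is surjective and has connected kernel.

\section{Line bundles, invariant bundles, and standard bundles}

We first compute the extensions between the line bundles $L^{(\infty)}$.

\begin{proposition}\label{propH1}
The space $H^1(S(X),L^{(\infty)})$ is nonzero if and only if $H^1(X,L)\neq0$ and $L$ has a section which does not vanish at $x_0$. Moreover, $a^*:H^1(A,\cO)\to H^1(S(X),\cO)$ is an isomorphism.
\end{proposition}

\begin{proof}
In the K\"unneth decomposition of $H^1(X^n,L^{\boxtimes n})$, each summand has cohomological degree one in exactly one factor, and $\gS_n$ permutes the summands transitively. Projecting the invariants to the first summand, we obtain
$$
H^1(S^nX,L^{(n)})\cong H^1(X,L)\otimes\big(H^0(X,L)^{\otimes(n-1)}\big)^{\gS_{n-1}}.
$$
Restriction from level $n+1$ to level $n$ contracts the last tensor factor with the evaluation map $H^0(X,L)\to L(x_0)$. It is zero if the evaluation map is zero, and surjective otherwise. This proves the first statement. For $L=\cO_X$ all restriction maps are bijective, and the second statement follows from $H^1(A,\cO)\cong H^1(X,\cO)$.
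\end{proof}

A vector bundle $V$ on an ind--monoid $M$ is {\it invariant} if $t_z^*V\cong V$ for every $z\in M$.

\begin{proposition}\label{propInv}$\phantom{x}$

\noindent{\rm(i)} An invariant bundle on an ind--monoid has a filtration by subbundles whose quotients are invariant line bundles.

\noindent{\rm(ii)} Every invariant line bundle on $S(X)$ has the form $L^{(\infty)}$.
\end{proposition}

\begin{proof}
(i) Let $V$ be invariant of rank $r$, and let $R$ be the image of $\End V$ in $\End V(0)$. Choose $k$ so that $R$ is also the image of $\End V_k$. The spaces
$$
Q(z):=\Hom\big(V_k,(t_z^*V)_k\big),\qquad z\in M,
$$
have constant dimension. By Grauert's theorem they are the fibres of a vector bundle $Q$ on $M$, and evaluation at $0$ gives a homomorphism $Q\otimes V(0)\to V$.

Suppose that $N\subset V(0)$ is a proper nonzero $R$--submodule. For any isomorphism $\varphi:V\to t_z^*V$ we have $Q(z)=\varphi_k\circ\End V_k$. Hence the image of $Q(z)\otimes N$ in $V(z)$ is $\varphi(0)N$. Its dimension does not depend on $z$, so these images form a subbundle $V_N\subset V$. If $\psi:V\to t_w^*V$ is another isomorphism, then so is $t_w^*\varphi\circ\psi:V\to t_{z+w}^*V$, and
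$$
\varphi(w)V_N(w)=\varphi(w)\psi(0)N=V_N(z+w).
$$
Thus $\varphi$ carries $V_N$ to $t_z^*V_N$. Both $V_N$ and $V/V_N$ are invariant, and we conclude by induction on $r$.

If there is no such $N$, then $R=\End V(0)$ by Burnside's theorem. For every $n$ the map $\End V_n\to\End V(0)$ is then surjective. Its kernel is a nilpotent ideal, since the characteristic polynomial of an endomorphism of $V_n$ has constant coefficients. Matrix units therefore lift to $\End V_n$, and $V_n\cong\cL_n^{\oplus r}$ for a line bundle $\cL_n$. By the Krull--Schmidt theorem $\cL_n$ is determined by $V_n$. Together with Lemma \ref{leML}, this shows that the $\cL_n$ form an invariant line bundle $\cL$ and that $V\cong\cL^{\oplus r}$.

\noindent(ii) Let $\cL$ be invariant and put $L=\cL|_X$. The pullback of $\cL$ to $X^n$ restricts to $L$ on every copy of $X$ obtained by fixing all coordinates but one. By the seesaw principle it is $L^{\boxtimes n}$. Hence $\cL_n\cong L^{(n)}$ for all $n$.
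\end{proof}

Let $\Pic^\tau X$ be the group of numerically trivial line bundles on $X$. Recall that it is naturally isomorphic to the group of unitary characters of $H_1(X,\Z)$. Choose representatives $N_1,\ldots,N_e$ for the finite group $\Pic^\tau X/\Pic^0X$. We call a bundle on $S(X)$ {\it standard} if it is isomorphic to
$$
\bigoplus_{i=1}^e N_i^{(\infty)}\otimes a^*F_i
$$
for some vector bundles $F_i$ on $A$, possibly zero.

\begin{proposition}\label{propStd}$\phantom{x}$

\noindent{\rm(i)} Every homomorphism $\bigoplus_i N_i^{(\infty)}\otimes a^*F_i\to\bigoplus_i N_i^{(\infty)}\otimes a^*F'_i$ has the form $\bigoplus_i1\otimes a^*\varphi_i$ with $\varphi_i\in\Hom(F_i,F'_i)$.

\noindent{\rm(ii)} An iterated extension of line bundles $L^{(\infty)}$ with $L\in\Pic^\tau X$ is standard.
\end{proposition}

\begin{proof}
Let $n$ be large, and denote by $a_n$ and $q$ the restrictions of $a$ to $S^nX$ and $S^nC_0$. The map $q=\pi\circ j$ is smooth and surjective with connected fibres, so $q_*\cO=\cO_A$.

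\noindent(i) The sheaf $a_{n*}\cO$ is a finite $\cO_A$--algebra without zero divisors. Restriction to $S^nC_0$ gives an algebra retraction $a_{n*}\cO\to\cO_A$. Its kernel is a prime ideal lying over zero, hence is zero. Thus $a_{n*}\cO=\cO_A$, and $H^0(S(X),a^*F)=H^0(A,F)$ for every bundle $F$ on $A$.

It remains to show that if $L\in\Pic^\tau X$ and $L^{(n)}\otimes a_n^*F$ has a nonzero section, then $L\in\Pic^0X$. A general fibre of $a_n$ is normal and connected, hence integral. On it the numerically trivial bundle $L^{(n)}$ has a nonzero section, and is therefore trivial. Now $L|_{C_0}$ is the restriction of some $P\in\Pic^0J(C_0)$, and $L^{(n)}$ restricts to $j^*P$ on $S^nC_0$. It follows that $P$ is trivial on a general fibre of $\pi$, and so on the abelian subvariety $\ker\pi$. Hence $P=\pi^*P'$ with $P'\in\Pic^0A$. The bundle $L$ and the pullback of $P'$ to $X$ agree on $C_0$. Since $H_1(C_0,\Z)\to H_1(X,\Z)$ is onto, they have the same unitary character. Thus $L\in\Pic^0X$.

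\noindent(ii) Call a bundle {\it unipotent} if it is an iterated extension of trivial line bundles. A nontrivial $L\in\Pic^\tau X$ has no nonzero sections, so $H^1(S(X),L^{(\infty)})=0$ by Proposition \ref{propH1}. By induction on the rank, the given bundle is a direct sum of bundles $L^{(\infty)}\otimes U$ with $U$ unipotent. It suffices to prove that $U$ is the pullback of a unipotent bundle on $A$. This follows, again by induction on the rank, once we know that
\begin{equation}\label{eqUni}
a^*:H^1(A,W)\to H^1(S(X),a^*W)
\end{equation}
is surjective for every unipotent $W$.

Observe that $a^*$ is injective on $H^i(A,W)$ for all $i$. Indeed, $j^*$ is injective because $S^nC_0$ is a projective bundle over $J(C_0)$. Also $\pi^*$ is injective, as one sees by restricting to an abelian subvariety on which $\pi$ is an isogeny onto $A$ and taking the trace. Now an exact sequence $0\to W'\to W\to\cO\to0$ gives an exact sequence
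$$
H^1(W')\to H^1(W)\to H^1(\cO)\to H^2(W')
$$
both on $A$ and on $S(X)$. The map $a^*$ is surjective on the first term by induction, bijective on the third by Proposition \ref{propH1}, and injective on the fourth. Hence \eqref{eqUni} is surjective.
\end{proof}

\section{Pure bundles and Jacobians}\label{secPure}

In this section $M$ is an arbitrary ind--monoid. We use the classical theorem in the following form.

\begin{theorem}[Barth--Van de Ven--Tyurin--Sato, \cite{BV}, \cite{T}, \cite{S}]\label{thBVTS}
Every vector bundle of finite rank on $\PP^\infty$ is isomorphic to $\cO(d_1)\oplus\ldots\oplus\cO(d_r)$ for some integers $d_1\geq\ldots\geq d_r$.
\end{theorem}

Let $E$ be a vector bundle on $M$ and let $C$ be a pointed curve in $M$. Pull $E$ back by the addition map $M\times S(C)\to M$. By Theorem \ref{thBVTS}, the pullback splits on every fibre of
$$
1\times j:M\times S(C)\to M\times J(C).
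$$
The integers $d_1\geq\ldots\geq d_r$ are determined by the total Chern class $\prod(1+d_ih)\in H^*(\PP^\infty,\Z)=\Z[h]$. Since the base is connected, they do not depend on the fibre. We call them the {\it type of $E$ along $C$}. The bundle $E$ is {\it pure} if $d_1=\ldots=d_r$ for every pointed curve $C$. The common value is then denoted by $d_E(C)$. Purity is preserved by duality and by tensoring with a line bundle.

\begin{proposition}\label{propFilt}
Every vector bundle on $M$ has a filtration by subbundles with pure quotients.
\end{proposition}

\begin{proof}
By induction on the rank, it is enough to find a proper nonzero subbundle in a bundle $E$ which is not pure. Choose $C$ along which the type of $E$ satisfies $d_1=\ldots=d_k>d_{k+1}$. Fix $n$ with $\dim|nc|>0$, and let $E'$ be the pullback of $E$ to $M\times|nc|$. On every fibre of the projection $p$ to $M$, the bundle $E'(-d_1)$ has a $k$--dimensional space of sections, and these generate a subbundle of rank $k$. By Grauert's theorem, $p^*p_*E'(-d_1)$ is a subbundle of rank $k$ in $E'(-d_1)$. Restrict it to $M\times\{0\}$.
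\end{proof}

Let now $E$ be pure and let $\bC=(C_1,\ldots,C_k)$ be a finite family of pointed curves. Put
$$
S(\bC):=\prod_iS(C_i),\qquad J(\bC):=\prod_iJ(C_i),\qquad\PP_\bC:=\prod_i\PP_{C_i}.
$$
We have homomorphisms $j:S(\bC)\to J(\bC)$ and $S(\bC)\to M$. The second is written $u\mapsto\bar u$. Let $\cO(\bd)$ be the exterior tensor product of the line bundles $\cO(d_E(C_i))$.

It is convenient to denote a pullback by writing the formula for the morphism in square brackets. For instance, $E[z+\bar u]$ is the pullback of $E$ to $M\times S(\bC)$ under $(z,u)\mapsto z+\bar u$.

\begin{proposition}\label{propJac}
Let $E$ be pure.

\noindent{\rm(i)} There is a vector bundle $E_\bC$ on $M\times J(\bC)$, unique up to isomorphism, such that
$$
E[z+\bar u]\cong\cO(\bd)[u]\otimes E_\bC[z,j(u)]\qquad\text{on }M\times S(\bC).
$$
Its restriction to $M\times\{0\}$ is $E$. More generally, its restriction to $M\times J(\bC')$ is $E_{\bC'}$ for every subfamily $\bC'$ of $\bC$.

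\noindent{\rm(ii)} On $M\times S(\bC)\times J(\bC)$, with coordinates $(z,u,y)$, there is an isomorphism
\begin{equation}\label{eqStar}
E_\bC[z+\bar u,\,y]\cong\cO(\bd)[u]\otimes E_\bC[z,\,y+j(u)].
\end{equation}
\end{proposition}

\begin{proof}
(i) At a sufficiently large finite level, the fibres of $1\times j$ are products of projective spaces. By purity, $E[z+\bar u]\otimes\cO(-\bd)[u]$ is trivial on each projective space obtained from such a fibre by fixing all coordinates but one. Applying Grauert's theorem one factor at a time, we see that it is trivial on the whole fibre. It is therefore the pullback of its direct image, and this direct image does not change when the level in $S(\bC)$ is increased. This proves existence and uniqueness. The statements about restrictions follow from uniqueness.

\noindent(ii) On $M\times S(\bC)\times S(\bC)$ we can compute $E[z+\bar u+\bar v]$ by (i) in two ways. This gives
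$$
\cO(\bd)[v]\otimes E_\bC[z+\bar u,\,j(v)]\cong\cO(\bd)[u+v]\otimes E_\bC[z,\,j(u)+j(v)].
$$
We have $\cO(\bd)[u+v]\cong\cO(\bd)[u]\otimes\cO(\bd)[v]$. Cancel $\cO(\bd)[v]$ and take the direct image under $v\mapsto y=j(v)$.
\end{proof}

\section{From Jacobians to the Albanese variety}

We return to $M=S(X)$. Let $\gm_X$ be the maximal ideal of the completed local ring of $X$ at $x_0$. Let $I_X\subset\gm_X$ be the finite--dimensional space of those $f$ for which $df$ is the expansion of a regular one--form on $X$. A pointed curve $C$ in $X$ gives a map $\gm_X\to\gm_C$, written $f\mapsto f|_C$, which carries $I_X$ into $I_C$.

\begin{lemma}\label{leInt}
If $f\in\gm_X$ and $f|_C\in I_C$ for every pointed curve $C$ in $X$, then $f\in I_X$.
\end{lemma}

\begin{proof}
We may assume that $m>1$. We show first that $df$ is a rational form. Choose rational functions $x_1,\ldots,x_m$ which are local coordinates at $x_0$. Let $k_0\subset\C$ be a countable algebraically closed field over which $X$, the base point, the coordinates, and all coefficients of $f$ are defined. The function field $k_0(X)$ lies in the fraction field of $k_0[[x_1,\ldots,x_m]]$.

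Choose $y_2,\ldots,y_m\in\C$ algebraically independent over $k_0$, and put $y_1=1$ and $k=k_0(y_2,\ldots,y_m)$. Let $w_1,\ldots,w_m$ be positive integers with $w_1=1$. The substitution
$$
\iota:k_0[[x_1,\ldots,x_m]]\to k[[s]],\qquad x_i\mapsto y_is^{w_i},
$$
sends distinct monomials to distinct monomials in $s,y_2,\ldots,y_m$. Hence it is injective and extends to fraction fields. The field $K:=\iota(k_0(X))\subset k((s))$ is a finite extension of $k(s)$. The compositum $\C K\subset\C((s))$ is therefore the function field of a smooth connected projective curve $C$, with a point $c$ at which $s$ is a local coordinate. The map $\iota$ defines a pointed curve $(C,c)\to(X,x_0)$ for which $f|_C=\iota(f)$.

By hypothesis $d\iota(f)$ is a rational form on $C$, so
$$
\iota\Big(\sum_iw_ix_i\frac{\partial f}{\partial x_i}\Big)=s\,\frac{d\iota(f)}{ds}\in\C K\cap k((s)).
$$
This intersection equals $K$, because $\C$ and $k((s))$ are linearly disjoint over $k$. Thus $\sum_iw_ix_i\,\partial f/\partial x_i\in k_0(X)$. The admissible vectors $(w_1,\ldots,w_m)$ span $\mathbb{Q}^m$, so all partial derivatives of $f$ are rational functions.

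Suppose that the rational form $\omega=df$ has a pole along a prime divisor $D$. Near a general point $p\in D$ we can write $\omega=h^{-l}\omega_0$, where $l>0$, $h$ is a local equation of $D$, and $\omega_0$ is regular with $\omega_0(p)\neq0$. Choose a tangent vector at $p$ which is transversal to $D$ and is not annihilated by $\omega_0(p)$. By Bertini's theorem there is a smooth connected curve in $X$ through $x_0$ and $p$ with this tangent direction at $p$. The restriction of $\omega$ to it has a pole, contrary to the hypothesis. Hence $\omega$ is regular.
\end{proof}

We put $T_0S(X):=\varinjlim T_{nx_0}S^nX$.

\begin{lemma}\label{leTan}
Let $v\in T_0S(X)$ and suppose that $da(v)=0$. Then there are a finite family $\bC'$ of pointed curves in $X$ and a vector $u'\in T_0\PP_{\bC'}$ whose image in $T_0S(X)$ is $v$.
\end{lemma}

\begin{proof}
For $f\in\gm_X$, let $p_f$ be the sum of the pullbacks of $f$ under the $n$ projections $X^n\to X$. It is a formal function on $S^nX$ at $nx_0$, and these functions are compatible as $n$ varies. The ring of multisymmetric polynomials in characteristic zero is generated by finitely many power sums \cite[Chapter II]{W}. Hence
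$$
v\mapsto\big(f\mapsto v(p_f)\big)
$$
embeds $T_0S(X)$ in the continuous dual $\gm_X^\vee$. This embedding is functorial in $(X,x_0)$. For a curve $C$ with local coordinate $s$ it is bijective, since $p_s,\ldots,p_{s^n}$ are local coordinates on $S^nC$, while the higher power sums lie in the square of the maximal ideal.

In linear coordinates near $0\in A$, the map $a$ is given by the functions $p_f$ with $f\in I_X$. So the hypothesis says that $v\in I_X^\perp$. In the same way $T_0\PP_C=I_C^\perp\subset\gm_C^\vee$.

Let $\Sigma\subset\gm_X^\vee$ be the sum of the images of the spaces $T_0\PP_C$, over all pointed curves $C$ in $X$. The annihilator of $\Sigma$ in $\gm_X$ consists of those $f$ for which $f|_C\in I_C$ for all $C$. By Lemma \ref{leInt} it equals $I_X$. Since $\gm_X$ is the full dual of $\gm_X^\vee$, we get $\Sigma=I_X^\perp$. Thus $v$ is a finite sum of images of vectors in the spaces $T_0\PP_C$. This is the assertion, because the differential of addition at $(0,0)$ is addition of tangent vectors.
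\end{proof}

\begin{proposition}\label{propAlb}
Let $E$ be a pure bundle on $S(X)$.

\noindent{\rm(i)} Let $\bC$ be a finite family of pointed curves in $X$, and let $K$ be the identity component of the kernel of $J(\bC)\to A$. Then $(1\times t_y)^*E_\bC\cong E_\bC$ for every $y\in K$.

\noindent{\rm(ii)} If $z\in S(X)$ and $y\in J(C_0)$ satisfy $a(z)=\pi(y)$, then
$$
(t_z\times1)^*E_{C_0}\cong(1\times t_y)^*E_{C_0}.
$$
\end{proposition}

\begin{proof}
(i) We regard tangent vectors as points with values in $T=\Spec\C[\varepsilon]/(\varepsilon^2)$. Let $\xi\in T_0K$. Since $j$ is smooth at large levels, $\xi=j(u)$ for some $u\in T_0S(\bC)$. We have $da(\bar u)=0$. By Lemma \ref{leTan} there are a family $\bC'$ and a vector $u'\in T_0S(\bC')$ such that
$$
\bar u'=\bar u\qquad\text{and}\qquad j(u')=0.
$$
Let $\bC''$ be the concatenation of $\bC$ and $\bC'$. Pull back the isomorphism \eqref{eqStar} for $\bC''$ by $u$ and by $u'$. Line bundles on $T$ are trivial, so on $S(X)\times J(\bC'')\times T$ we obtain
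$$
E_{\bC''}[z,\,y+\xi]\cong E_{\bC''}[z+\bar u,\,y]=E_{\bC''}[z+\bar u',\,y]\cong E_{\bC''}[z,\,y].
$$
Restricting to $J(\bC)$, we see that $E_\bC$ is invariant under the infinitesimal translation $\xi$.

Fix $n$ and let $W$ be the restriction of $E_\bC$ to the projective variety $S^nX\times J(\bC)$. The pairs $(y,\varphi)$, with $y\in J(\bC)$ and $\varphi:W\to(1\times t_y)^*W$ an isomorphism, form a group scheme $G$. It is of finite type, being a scheme of isomorphisms between two families of bundles parametrized by $J(\bC)$. The isomorphism found above can be composed with an automorphism of $W$ so that it becomes the identity modulo $\varepsilon$. Hence $\xi$ lies in the image of the Lie algebra of $G$. In characteristic zero $G$ is smooth, and its image in $J(\bC)$ is a closed subgroup whose Lie algebra contains $T_0K$. This subgroup therefore contains $K$. As $n$ was arbitrary, Lemma \ref{leML} proves (i).

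\noindent(ii) Choose a pointed curve $C$ in $X$ whose image contains the support of $z$. Then $z=\bar u$ for some $u\in S(C)$. Put $\bC=(C_0,C)$. The kernel of $J(\bC)\to A$ is an extension of $J(C)$ by $\ker\pi$, so it is connected. It contains $(-y,j(u))$. By \eqref{eqStar} and (i),
$$
(t_z\times1)^*E_\bC\cong(1\times t_{(0,j(u))})^*E_\bC\cong(1\times t_{(y,0)})^*E_\bC.
$$
Now restrict to $S(X)\times J(C_0)$.
\end{proof}

\section{$S(X)$ and the Barth--Van de Ven--Tyurin--Sato theorem}

We can now state the main result. For $X=\PP^1$ it amounts to Theorem \ref{thBVTS}, since extensions of line bundles on $\PP^\infty$ split.

\begin{theorem}\label{thMain}
Let $X$ be a smooth connected complex projective variety with a base point, and let $a:S(X)\to A$ be the map to its Albanese variety. Every vector bundle $E$ of finite rank on $S(X)$ has a filtration by subbundles
$$
0=E^0\subset E^1\subset\ldots\subset E^k=E,\qquad E^i/E^{i-1}\cong L_i^{(\infty)}\otimes a^*F_i,
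$$
where the $L_i$ are line bundles on $X$ and the $F_i$ are vector bundles on $A$. If $E$ is pure, it is a direct sum of such bundles, with numerically equivalent $L_i$.

In particular, if $H^1(X,\cO_X)=0$, then every vector bundle of finite rank on $S(X)$ is an iterated extension of line bundles.
\end{theorem}

The proof requires one more lemma, which relates pure bundles to invariant ones.

\begin{lemma}\label{leQuot}
Let $E\neq0$ be a pure bundle on $S(X)$. There is a surjection $V\otimes a^*F\to E$, where $F$ is a bundle on $A$, and $V$ is an iterated extension of line bundles $L^{(\infty)}$ satisfying $\deg(L|_C)=d_E(C)$ for every pointed curve $C$ in $X$.
\end{lemma}

\begin{proof}
Choose an abelian subvariety $B\subset J(C_0)$ such that $\pi|_B:B\to A$ is an isogeny. On $S(X)\times A$ consider the bundle
$$
\cE:=(1\times\pi|_B)_*\big(E_{C_0}|_{S(X)\times B}\big).
$$
The isogeny is \'etale, so $E$ is a direct summand of $\cE|_{S(X)\times\{0\}}$. Given $z\in S(X)$, choose $y\in B$ with $\pi(y)=a(z)$. Proposition \ref{propAlb}(ii) gives
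$$
(t_z\times1)^*\cE\cong(1\times t_{a(z)})^*\cE .
$$
Denote the coordinates on $S(X)\times A$ by $(w,b)$, and put $\cG:=\cE[w,\,b-a(w)]$. Then $(t_z\times1)^*\cG\cong\cG$ for every $z$. In particular, all restrictions $\cG|_{\{z\}\times A}$ are isomorphic to $F:=\cG|_{\{0\}\times A}$.

Let $p_1$ and $p_2$ be the projections of $S(X)\times A$. By Grauert's theorem,
$$
V:=p_{1*}(p_2^*F^*\otimes\cG)
$$
is a vector bundle whose formation commutes with base change. Hence $V$ is invariant. Each fibre $V(z)=\Hom(F,\cG|_{\{z\}\times A})$ contains an isomorphism, so the evaluation map $V\boxtimes F\to\cG$ is surjective. On the graph of $a$ we obtain surjections
$$
V\otimes a^*F\to\cE|_{S(X)\times\{0\}}\to E.
$$

By Proposition \ref{propInv}, $V$ is an iterated extension of line bundles $L_1^{(\infty)},\ldots,L_r^{(\infty)}$. Let $C$ be a pointed curve in $X$, and put $d=d_E(C)$. For $u\in\PP_C$ we have $j(u)=0$ and $a(\bar u)=0$. So \eqref{eqStar}, applied to the family $(C_0,C)$ with $z=0$, shows that the pullback of $\cG$ to $\PP_C\times A$ is $\cO(d)\boxtimes F$. The pullback of $V$ to $\PP_C$ is therefore $\cO(d)^{\oplus r}$. Comparing Chern classes, we get
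$$
\prod_{i=1}^r\big(1+\deg(L_i|_C)h\big)=(1+dh)^r\quad\text{in }\Z[h].
$$
Thus $\deg(L_i|_C)=d$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thMain}]
By Proposition \ref{propFilt} we may assume that $E$ is pure and nonzero. Lemma \ref{leQuot} provides a line bundle $L$ on $X$ with $\deg(L|_C)=d_E(C)$ for all pointed curves $C$ in $X$. After tensoring $E$ with the inverse of $L^{(\infty)}$, we may assume that $d_E(C)=0$ for all such $C$. We will prove that $E$ is standard.

A divisor $D$ of degree zero on all pointed curves in $X$ is numerically trivial. This is clear for $m=1$. For $m>1$, complete intersection curves through $x_0$ give $D\cdot H_1\cdots H_{m-1}=0$ for all ample $H_1,\ldots,H_{m-1}$. By multilinearity, $D\cdot H^{m-1}=D^2\cdot H^{m-2}=0$ for ample $H$, and the Hodge index theorem applies.

Consequently the bundle $V$ of Lemma \ref{leQuot} is standard, by Proposition \ref{propStd}(ii). Then $V\otimes a^*F$ is standard as well. The same argument applies to $E^*$, and the dual of a standard bundle is standard. We obtain homomorphisms
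$$
\bigoplus_iN_i^{(\infty)}\otimes a^*F_i\longrightarrow E\longrightarrow\bigoplus_iN_i^{(\infty)}\otimes a^*F'_i,
$$
of which the first is surjective and the second is the inclusion of a subbundle. By Proposition \ref{propStd}(i), their composition is $\bigoplus_i1\otimes a^*\varphi_i$. Since $a$ is surjective, the sum of the ranks of the $\varphi_i$ is constant on $A$. Each rank is lower semicontinuous, so each is constant. Hence $\im\varphi_i$ is a subbundle of $F_i'$, and
$$
E\cong\bigoplus_iN_i^{(\infty)}\otimes a^*(\im\varphi_i).
$$
This completes the proof.
\end{proof}

We can now decide exactly when the classical statement holds without change.

\begin{corollary}\label{corSplit}
The following conditions are equivalent.

\noindent{\rm(i)} Every vector bundle of finite rank on $S(X)$ is a direct sum of line bundles.

\noindent{\rm(ii)} $H^1(X,L)=0$ for every line bundle $L$ on $X$ which has a section not vanishing at $x_0$.
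\end{corollary}

\begin{proof}
Assume (ii). Taking $L=\cO_X$, we see that $A$ is a point. By Theorem \ref{thMain}, every bundle is an iterated extension of line bundles $L^{(\infty)}$. All these extensions split by Proposition \ref{propH1}.

Suppose that $L$ violates (ii). By Proposition \ref{propH1} there is a nonsplit extension
$$
0\to L^{(\infty)}\to E\to\cO\to0.
$$
Assume that $E=\cL\oplus\cL'$ for two line bundles. If $L$ is trivial, then $E$ and $E^*$ are nef at every level, so $\cL$ and $\cL'$ are numerically trivial. One of them maps nontrivially to $\cO$, and this map must be an isomorphism. If $L$ is nontrivial, then $d=\deg(L|_{C_0})>0$, and the type of $E$ along $C_0$ is $(d,0)$. One summand, say $\cL$, has degree $d$ on $\{z\}\times\PP_{C_0}$ for every $z$. The map $\cL\to\cO$ then vanishes at every $z$, so $\cL'\to\cO$ is an isomorphism. In both cases the extension splits, which is a contradiction.
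\end{proof}

\begin{example}
(i) Let $X=G/P$ be a flag variety. A line bundle with a nonzero section corresponds to a dominant weight, and so has no higher cohomology. Thus all vector bundles on $S(G/P)$ split.

\noindent(ii) The same conclusion holds if $X$ is a smooth complete intersection of dimension at least three in projective space. Indeed, $\Pic X$ is generated by $\cO_X(1)$, and $H^1(X,\cO_X(d))=0$ for all $d$. It also holds for a K3 surface of Picard number one, by Kodaira vanishing.

\noindent(iii) The answer can depend on the base point. Let $X$ be the blow--up of $\PP^2$ at a point, with exceptional curve $D$. By Riemann--Roch, $H^1(X,\cO_X(2D))$ is one--dimensional. So if $x_0\notin D$, then $S(X)$ carries an indecomposable bundle of rank two. If $x_0\in D$, a line bundle with a section not vanishing at $x_0$ is effective and has nonnegative degree on $D$. It is then nef, and has no higher cohomology because $X$ is toric. In this case all vector bundles on $S(X)$ split.
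\hfill$\square$
\end{example}

\section{Chow varieties and cycles of higher dimension}

Proposition \ref{propInv}(i) and the results of section \ref{secPure} hold for every ind--monoid. When there are enough rational curves, nothing more is needed.

\begin{proposition}\label{propRat}
Let $M$ be an ind--monoid in which every point is a sum of points lying on pointed curves $\PP^1\to M$. Then every vector bundle of finite rank on $M$ has a filtration by subbundles whose quotients are invariant line bundles.
\end{proposition}

\begin{proof}
Let $E$ be pure. Every $z\in M$ equals $\bar u$ for some $u\in S(\bC)$, where all curves of $\bC$ are rational. Then $J(\bC)$ is a point, $E_\bC=E$, and \eqref{eqStar} gives $t_z^*E\cong E$. Thus pure bundles are invariant. The statement follows from Propositions \ref{propFilt} and \ref{propInv}(i).
\end{proof}

Fix $0\leq p<N$ and a linear subspace $\Lambda\subset\PP^N$ of dimension $p$. Let $\mathcal{C}_{p,d}(\PP^N)$ be the Chow variety of effective $p$--cycles of degree $d$, with its reduced structure in the projective space of Chow forms. Addition of cycles corresponds to multiplication of Chow forms. It is therefore a morphism, and $Z\mapsto Z+\Lambda$ is a closed embedding. The direct limit
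$$
\mathcal{C}_p(\PP^N):=\varinjlim_d\mathcal{C}_{p,d}(\PP^N)
$$
is the {\it stable Chow variety}, whose homotopy type was determined by Lawson \cite{L}.

\begin{corollary}\label{corChow}
Every vector bundle of finite rank on $\mathcal{C}_p(\PP^N)$ is an iterated extension of line bundles.
\end{corollary}

\begin{proof}
Let $Z$ be a cycle of degree $d$. Choose a linear subspace $\Lambda'$ of dimension $N-p-1$ disjoint from $Z$ and from $\Lambda$. Let $s\in\C^*$ act on $\C^{N+1}$ by $1$ on the cone over $\Lambda$ and by $s$ on the cone over $\Lambda'$. As $s\to0$, the cycle $s\cdot Z$ tends to a cycle supported on $\Lambda$, which must be $d\Lambda$. The orbit map thus extends to a morphism $\PP^1\to\mathcal{C}_{p,d}(\PP^N)$ joining $Z$ to $d\Lambda$. This shows that the Chow varieties are connected and that $\mathcal{C}_p(\PP^N)$ is an ind--monoid satisfying the hypothesis of Proposition \ref{propRat}.
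\end{proof}

For $p=N-1$ the stable Chow variety is $\PP^\infty$, and the extensions in Corollary \ref{corChow} split. We have not determined whether they split for smaller $p$.

\end{document}
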